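\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}

\title{Strong Solutions of the Stochastic Volterra Equations\\ for the Local Times of Spectrally Positive L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

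\begin{abstract}
This paper studies the stochastic Volterra equation that governs the local times of a spectrally positive L\'evy process as a function of the level. The equation was known to have a unique weak solution for stable processes and for processes with a Gaussian component. It was known to have a unique strong solution only when there is a Gaussian component and the jumps are summable. We prove strong existence and pathwise uniqueness for every spectrally positive L\'evy process of unbounded variation, in particular for all stable indices in $(1,2)$. We also build the driving noises from the path of the process and show that the local times solve the equation almost surely, and not only in distribution. Uniqueness comes from an explicit stability inequality, obtained by testing the equation against a logarithmic transform of the scale function. The same argument gives a comparison principle and an explicit approximation scheme with a rate of convergence.

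\medskip\noindent
{\it MSC2020:} Primary 60G51, 60J55, 60H20; secondary 60G52, 60G55, 60J80.

\noindent
{\it Keywords:} Local time, stable process, stochastic Volterra equation, pathwise uniqueness, Poisson random measure, scale function, Ray--Knight theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

The theorems of Ray \cite{Ray} and Knight \cite{Knight} identify Brownian local time, read as a process in the level, with a squared Bessel process. For a L\'evy process with jumps the Markov property in the level is lost \cite{EK}, and other descriptions are needed. When all jumps are upward, the local times have a branching structure. They count the individuals of a binary Crump--Mode--Jagers process if the paths have bounded variation \cite{Lambert}, and they appear as limits of such processes otherwise \cite{LS}. Their laws can also be described by excursion theory \cite{RC}.

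Xu \cite{Xu1} turned this structure into a closed equation. He proved that the local times of a spectrally positive stable process have the law of the unique weak solution of a \emph{stochastic Volterra equation} (SVE) driven by Poisson random measures (PRMs). In \cite{Xu2} he obtained the corresponding equation for processes with a Gaussian component. A weak solution need not be a function of the noise that drives it. The purpose of this paper is to show that here it is, and that neither stability nor a Gaussian component is needed.

\subsection{Overview of main results}

Let $\xi$ be a spectrally positive L\'evy process started at $0$, with Laplace exponent
\begin{equation}\label{Phi}
\Phi(\lambda):=\log\E\big[e^{-\lambda\xi(1)}\big]=b\lambda+c\lambda^2+\int_0^\infty\big(e^{-\lambda y}-1+\lambda y\big)\nu(dy),
\end{equation}
where $b,c\ge0$ and $\int_0^\infty(y\wedge y^2)\nu(dy)<\infty$. This covers all processes that do not drift to $+\infty$, and Remark~\ref{R.up} deals with the others. Our only assumption is that the paths have unbounded variation, that is,
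\begin{equation}\label{UBV}
c>0\qquad\text{or}\qquad\int_0^1y\,\nu(dy)=\infty .
\end{equation}
Let $W$ be the scale function of $\xi$. Put $\nabla_yW(x):=W(x)-W(x-y)$ and $\bar\nu(y):=\nu([y,\infty))$. Let $L_\zeta(x)$ be the local time at level $x$ at the first time $\tau(\zeta)$ when the local time at $0$ exceeds $\zeta$. The equation we study is
\begin{equation}\label{SVE}
\begin{split}
X(x)={}&c\zeta W'(x)+\int_0^\zeta\!\!\int_0^\infty\nabla_yW(x)\,N_0(dz,dy)+\int_0^x\!\!\int_0^{X(s)}W'(x-s)\,B(ds,dz)\\
&+\int_0^x\!\!\int_0^{X(s)}\!\!\int_0^\infty\nabla_yW(x-s)\,\widetilde N(ds,dz,dy),\qquad x>0 .
\end{split}
\end{equation}
Here $N_0$ is a PRM with intensity $dz\,\bar\nu(y)dy$, $B$ is a Gaussian white noise with intensity $2c\,ds\,dz$, and $\widetilde N$ is a compensated PRM with intensity $ds\,dz\,\nu(dy)$. The three are independent. When $c=0$ and $\nu(dy)$ is proportional to $y^{-\alpha-2}dy$ with $\alpha\in(0,1)$, this is the equation of \cite{Xu1}.

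The first result, Theorem~\ref{T.main}, states that \eqref{SVE} has a pathwise unique solution, that this solution is strong, and that it has the law of $L_\zeta$ conditioned on $\tau(\zeta)<\infty$. The second result, Theorem~\ref{T.RK}, reads the noises off the path of $\xi$. For instance, each jump of $\xi$ gives $N$ an atom $(s,z,y)$, where $s$ is the level it starts from, $z$ is the local time accumulated there so far, and $y$ is its size. The local times solve the equation driven by these noises, and hence can be recovered from them. The third result, Theorem~\ref{T.stab}, allows the first two terms of \eqref{SVE} to be replaced by an arbitrary integrable predictable input. It gives an explicit modulus of continuity for the solution as a function of the input, a comparison principle, and an approximation scheme.

\subsection{Methodologies}

The difference $D$ of two solutions of \eqref{SVE} is a stochastic integral over a strip of width $|D(s)|$. Two features of this integral stand in the way of the usual uniqueness proofs.
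\begin{itemize}
\item Its $L^2$-norm is of the order of the square root of the $L^1$-norm of $D$. Hence Gronwall's lemma does not apply.
\item Its kernel is singular. For the driftless stable process of index $1+\alpha$, scaling gives $\int(\nabla_yW(t))^2\nu(dy)=Ct^{\alpha-1}$, the square of a fractional kernel with Hurst index $\alpha/2$. There is no semimartingale decomposition of $D$ on which to run the argument of Yamada and Watanabe \cite{YW}.
\end{itemize}
We do not apply It\^o's formula to a function of $D$. We change the kernel instead, from $W$ to
\[
V:=\log(1+\theta W),\qquad\theta>0 .
\]
Up to a mollification, this splits $\theta D(x)$ into a difference $Y_1-Y_2$, where $Y_1$ comes from $D^+$, $Y_2$ comes from $D^-$, and $\E[e^{-Y_i}]\le1$. The negative parts of $Y_1$ and $Y_2$ therefore have mean at most $1/e$, whatever the value of $\theta$. This leads to
\[
\int_0^x\log\big(1+\theta W(x-s)\big)\,\E|D(s)|\,ds\le\frac4e\,xW(x),
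\]
and $D=0$ follows on letting $\theta\to\infty$. With an error term the same inequality shows that delayed versions of \eqref{SVE} form a Cauchy family, which yields a strong solution directly.

To identify the solution with the local times we apply It\^o's formula to $\xi$. This produces stochastic integrals in time, and the work lies in rewriting them as stochastic integrals in the level. We do so by separating the parts of the path below and above a fixed level. No discrete approximation is used, and the local times need not be continuous in the level.

\subsection{Related literature}

The closest works are \cite{Xu1} and \cite{Xu2}. Theorem~2.1 of \cite{Xu1} gives weak existence and weak uniqueness for \eqref{SVE} in the stable case. In \cite{Xu2} the same is proved for $c>0$, together with the existence of a monotone coupling of solutions. Strong existence and uniqueness are proved there under the two conditions $c>0$ and $\int y\,\nu(dy)<\infty$, which make the solution a semimartingale. To our knowledge, pathwise uniqueness was not known for any L\'evy measure with $\int y\,\nu(dy)=\infty$, and for $c=0$ the equation itself had been established only in the stable case.

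The result contrasts with recent work on equations $X=x_0+\int_0^\cdot(\cdot-s)^{H-1/2}\sigma(X(s))\,dB(s)$ driven by one Brownian motion, with $H<1/2$ and possibly with a drift. Mytnik and Salisbury \cite{MS} proved pathwise uniqueness when $\sigma$ is H\"older continuous of order greater than $1/(2H+1)$. Pathwise uniqueness fails for the square root, by Neuman \cite{Neuman} and Huber \cite{Huber1}, and for powers below the Mytnik--Salisbury exponent, by Xiong and Zheng \cite{XZ} and Huber \cite{Huber2}. In the stable case \eqref{SVE} has the same roughness and a square-root dependence on the solution, and yet it is pathwise unique. See Remark~\ref{R.Heston}.

Several of our tools are borrowed. Exponential martingales of the kind used in Section~\ref{S.stab} underlie the duality proofs of weak uniqueness in \cite{ALP,Xu1}. Here they are applied separately to the two strips between two solutions. The use of a logarithmic divergence goes back to \cite{YW}. The delay scheme is the classical one of Tonelli, and its logarithmic rate resembles that of \cite{GR} for Euler schemes. The white noise of Theorem~\ref{T.RK} was introduced for Brownian motion by A\"id\'ekon, Hu and Shi \cite{AHS}. Li, Li and Zhang \cite{LLZ} obtained a representation of this kind for the local times of the height process, which are Markov and solve an equation of Dawson--Li type \cite{DL}. Splitting a path at a level and enlarging the filtration is a classical device for Brownian local times; see \cite{Jeulin}.

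\medskip
\noindent{\it\textbf{Organization of this paper.}} Section~\ref{S.main} collects facts about $\xi$ and states the results. Stability and comparison are proved in Section~\ref{S.stab}, and strong solutions are constructed in Section~\ref{S.strong}. Section~\ref{S.RK} derives the equation for the local times. The appendices contain the estimates on the scale function and on stochastic Volterra integrals.

\medskip
\noindent{\it\textbf{Notation.}} We write $x^+:=x\vee0$ and $x^-:=(-x)\vee0$. An integral $\int_0^a$ is taken over $(0,a]$ and vanishes if $a\le0$. Functions on a half-line or an orthant are extended by zero. We set $f*g(x):=\int_0^xf(x-s)g(s)ds$, and $f*\mu(x):=\int_{[0,x]}f(x-s)\mu(ds)$ for a measure $\mu$. Let $\cD$ be the space of smooth functions on $\R$ that vanish on $(-\infty,0]$. We fix a smooth probability density $\rho$ with compact support in $(0,1)$ and put $\rho_n(t):=n\rho(nt)$.

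\section{Preliminaries and main results}\label{S.main}

\subsection{Spectrally positive L\'evy processes}

We write the L\'evy--It\^o decomposition of $\xi$ as
\[
\xi(t)=-bt+\beta(t)+\int_0^t\!\!\int_0^\infty y\,\widetilde J(dr,dy),
\]
where $\beta$ is a Brownian motion with variance $2c$ and $J$ is the jump measure, with compensator $dr\,\nu(dy)$. Let $T_x$ be the hitting time of $x$. Since $b\ge0$ and there are no negative jumps, $T_x<\infty$ a.s.\ for $x\le0$. The following facts hold under \eqref{UBV}; see \cite[Chapters V and VII]{Bertoin}, \cite[Chapter 8]{Kyprianou} and \cite{KKR}.
\begin{enumerate}
\item[(F1)] The scale function $W$, defined by $\int_0^\infty e^{-\lambda x}W(x)dx=1/\Phi(\lambda)$, is continuous on $\R$ and vanishes on $(-\infty,0]$. It is strictly increasing and continuously differentiable on $(0,\infty)$.
\item[(F2)] The occupation measures of $\xi$ are a.s.\ absolutely continuous. Their densities, the local times, can be chosen so that the local time at each fixed level $x$ is a continuous additive functional that grows only when $\xi=x$.
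\item[(F3)] The resolvent density satisfies $u^\lambda(0)=1/\Phi'(\Phi^{-1}(\lambda))$. The inverse local time at $0$ is a possibly killed subordinator with Laplace exponent $1/u^\lambda(0)$.
\end{enumerate}
The local times will be evaluated at random levels, so we fix the version
\begin{equation}\label{ell}
\ell(x,t):=\limsup_{n\to\infty}\,n\int_0^t\one_{\{x-1/n<\xi(r)<x\}}dr,\qquad\ell(x,\infty):=\lim_{t\to\infty}\ell(x,t).
\end{equation}
For each fixed $x$, almost surely, the sequence in \eqref{ell} converges for all $t$ to the local time of (F2). For almost every $x$ this follows from Lebesgue's differentiation theorem, Fubini's theorem and monotonicity in $t$. It extends to every $x\neq0$ by the Markov property at an independent exponential time of small mean, at which $\xi$ has a density. It then extends to $x=0$ by the strong Markov property at $T_{-1}$. If $b>0$, then $\xi(t)\to-\infty$, and the first formula in \eqref{ell} also holds for $t=\infty$.

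Put
\[
\varrho:=\ell(0,\infty),\qquad\tau(\zeta):=\inf\{t\ge0:\ell(0,t)>\zeta\},\qquad L_\zeta(x):=\ell(x,\tau(\zeta)).
\]
Then $\{\tau(\zeta)<\infty\}=\{\varrho>\zeta\}$. By (F3), $\varrho$ is exponential with rate $b$, and is infinite if $b=0$. The strong Markov property at $\tau(\zeta)$ and at $T_x$ gives
\[
\E\int_0^{\tau(\zeta)}e^{-\lambda t}\ell(x,dt)=\big(1-\E[e^{-\lambda\tau(\zeta)}]\big)\,\E[e^{-\lambda T_x}]\;\E\int_0^\infty e^{-\lambda t}\ell(0,dt).
\]
Comparing this with the case $x=0$ and letting $\lambda\to0$, we get
\begin{equation}\label{meanL}
\E[L_\zeta(x)]=\PP(T_x<\infty)\,\E[\zeta\wedge\varrho],\qquad x\in\R .
\end{equation}

The process $\Theta(r):=\big(\xi(r-),\ell(\xi(r-),r)\big)$ is predictable. By (F2), the measures $\delta_{\xi(r-)}(ds)\,dr$ and $ds\,\ell(s,dr)$ agree a.s., and $\ell(s,\cdot)$ is continuous for almost every $s$. The substitution $z=\ell(s,r)$ shows that a.s., for all $t\in[0,\infty]$ and all Borel $F\ge0$,
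\begin{equation}\label{occ}
\int_0^tF(\Theta(r))\,dr=\int_\R ds\int_0^{\ell(s,t)}F(s,z)\,dz .
\end{equation}

Finally, we introduce the generator of $-\xi$ and its carr\'e du champ,
\begin{align*}
\cA f(t)&:=cf''(t)+bf'(t)+\int_0^\infty\big(yf'(t)-\nabla_yf(t)\big)\nu(dy),\\
\Gamma f(t)&:=2c\,f'(t)^2+\int_0^\infty\big(\nabla_yf(t)\big)^2\nu(dy).
\end{align*}
A \emph{kernel} is a locally absolutely continuous function $f$ on $\R$ that vanishes on $(-\infty,0]$ and for which $\Gamma f$ is locally integrable. Every $f\in\cD$ is a kernel. Appendix~\ref{A.scale} shows that $\cA$ maps $\cD$ into itself and that
\begin{gather}
W*\cA f=\cA(W*f)=f,\qquad f\in\cD,\label{inverse}\\
\int_0^h\Gamma W(t)\,dt\le\int_0^\infty\Gamma(\nabla_hW)(t)\,dt\le2W(h),\qquad h>0.\label{energy}
\end{gather}
In particular, $W$ is a kernel.

\subsection{Main results}

Let $(\Omega,\sG,(\sG_x)_{x\ge0},\PP)$ be a stochastic basis satisfying the usual hypotheses. A \emph{noise} on it is an independent triple $(N_0,B,N)$, on $(0,\infty)^2$, $(0,\infty)^2$ and $(0,\infty)^3$ respectively, with the laws given after \eqref{SVE} and with two further properties. First, $N_0$ is $\sG_0$-measurable. Second, for each $x\ge0$, the restriction of $(B,N)$ to $\{s\le x\}$ is $\sG_x$-measurable and its restriction to $\{s>x\}$ is independent of $\sG_x$.

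Let $\LL$ be the space of real predictable processes $X$ such that
\[
\|X\|_T:=\E\int_0^T|X(x)|\,dx<\infty\qquad\text{for all }T>0 .
\]
Processes that agree $dx\otimes\PP$-a.e.\ are identified. For a kernel $f$ and a predictable process $X$ with locally integrable paths, put
\[
M_f[X](x):=\int_0^x\!\!\int_0^{X(s)}f'(x-s)\,B(ds,dz)+\int_0^x\!\!\int_0^{X(s)}\!\!\int_0^\infty\nabla_yf(x-s)\,\widetilde N(ds,dz,dy).
\]
This is well defined for almost every $x$; see Appendix~\ref{A.int}. We abbreviate $M:=M_W$. A \emph{solution with input} $H\in\LL$ is a real predictable process $X$ with locally integrable paths such that
\begin{equation}\label{SVEH}
X=H+M[X],\qquad dx\otimes\PP\text{-a.e.}
\end{equation}
No sign, continuity or moment condition is imposed on $X$. A solution of \eqref{SVE} is a solution with input
\begin{equation}\label{Hzeta}
H_\zeta(x):=c\zeta W'(x)+\int_0^\zeta\!\!\int_0^\infty\nabla_yW(x)\,N_0(dz,dy).
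\end{equation}

\begin{theorem}\label{T.main}
Assume \eqref{UBV} and let $\zeta\ge0$.
\begin{enumerate}
\item[(1)] On every stochastic basis carrying a noise, \eqref{SVE} has exactly one solution.
\item[(2)] The solution is strong. More precisely, it has a non-negative version $X_\zeta$ that is predictable for the augmented filtration generated by the noise and satisfies \eqref{SVE} a.s.\ for every $x>0$.
\item[(3)] Under $\PP(\,\cdot\,|\,\tau(\zeta)<\infty)$, the process $\{L_\zeta(x):x>0\}$ has the same finite-dimensional distributions as $X_\zeta$.
\end{enumerate}
\end{theorem}

\begin{remark}
The right side of \eqref{SVE} depends only on the class of $X$ in $\LL$. So two solutions that satisfy \eqref{SVE} at every level are modifications of each other, and two continuous solutions are indistinguishable. Suppose that the local times have a jointly continuous version, as they do in the stable case \cite{Boylan} and when $c>0$ (see \cite{Xu2}). Then by (3) the process $X_\zeta$ has a continuous modification with $X_\zeta(0)=\zeta$.
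\end{remark}

\begin{remark}\label{R.up}
Let $\xi$ be spectrally positive, of unbounded variation, and drifting to $+\infty$. Its Laplace exponent has a root $\lambda_0>0$, and the change of measure with density $e^{-\lambda_0\xi(t)}$ turns it into a process satisfying \eqref{Phi} and \eqref{UBV}. This density equals $1$ at time $\tau(\zeta)$ on $\{\tau(\zeta)<\infty\}$. Hence Theorem~\ref{T.main}(3) holds for $\xi$, with the equation built from $\Phi(\lambda_0+\cdot)$.
\end{remark}

We next construct the noise from the path of $\xi$. When $b>0$, the process $\Theta$ does not visit the region $U:=\{(s,z)\in(0,\infty)^2:z>\ell(s,\infty)\}$, and we fill this region with a copy $(N_0',B',N')$ of the noise that is independent of $\xi$. For test functions $k$, define
\begin{equation}\label{noise}
\begin{split}
N_0(k)&:=\sum_{r:\,\xi(r-)\le0<\xi(r)}k\big(\ell(0,r),\xi(r)\big)+N_0'(k\one_{\{z>\varrho\}}),\\
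B(k)&:=\int_0^\infty k(\Theta(r))\,d\beta(r)+B'(k\one_U),\\
N(k)&:=\int_0^\infty\!\!\int_0^\infty k(\Theta(r),y)\,J(dr,dy)+N'(k\one_U).
\end{split}
\end{equation}
The primed terms are defined conditionally on $\xi$, and they vanish when $b=0$.

\begin{theorem}[Pathwise Ray--Knight theorem]\label{T.RK}
Assume \eqref{UBV}. There is a filtration $(\sG_x)$ for which the following hold for every $\zeta\in[0,\infty)$, and also for $\zeta=\infty$ if $b>0$.
\begin{enumerate}
\item[(1)] The triple \eqref{noise} is a noise. The variable $\varrho$ is $\sG_0$-measurable and independent of it.
\item[(2)] The process $L_\zeta$ is predictable. It satisfies \eqref{SVE}, with $\zeta\wedge\varrho$ in place of $\zeta$, a.s.\ for every $x>0$.
\item[(3)] For every $x>0$, the variable $L_\zeta(x)$ is a.s.\ a measurable function of $\varrho$, $N_0$ and the restriction of $(B,N)$ to $\{s\le x\}$.
\end{enumerate}
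\end{theorem}

In the stable case, Theorems~\ref{T.main} and \ref{T.RK} contain all three assertions of \cite[Theorem~2.1]{Xu1}. Both rest on the following result for general inputs.

\begin{theorem}[Stability and comparison]\label{T.stab}
Assume \eqref{UBV}. Let $X^1,X^2$ be solutions with inputs $H^1,H^2\in\LL$, driven by the same noise.
\begin{enumerate}
\item[(1)] For every $T>0$,
\begin{equation}\label{stab}
\|X^1-X^2\|_T\le\frac{5\,TW(2T)}{\log\big(1+TW(T)/\|H^1-H^2\|_{2T}\big)},
\end{equation}
where the right side is $0$ if $\|H^1-H^2\|_{2T}=0$.
\item[(2)] If $H^2-H^1=W'*\mu$ for a random non-negative Radon measure $\mu$ on $[0,\infty)$, then $X^1\le X^2$ holds $dx\otimes\PP$-a.e.
\item[(3)] For every $H\in\LL$ there is a unique solution $X$ with input $H$. For $h>0$, the explicit recursion
\begin{equation}\label{delay}
X^{(h)}(x)=H(x)+M[X^{(h)}](x-h)
\end{equation}
defines an element of $\LL$, and $\limsup_{h\to0}\,\log(1/W(h))\cdot\|X^{(h)}-X\|_T\le10\,TW(2T)$.
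\end{enumerate}
\end{theorem}

The law of the noise does not involve $b$ or $\zeta$. So one noise drives the solutions $X_\zeta^b$ for all values of these parameters, and they are ordered as follows.

\begin{corollary}\label{C.flow}
If $b_1\ge b_2\ge0$ and $0\le\zeta_1\le\zeta_2$, then $X^{b_1}_{\zeta_1}(x)\le X^{b_2}_{\zeta_2}(x)$ a.s.\ for every $x>0$.
\end{corollary}

\begin{remark}\label{R.Heston}
Formally, $V'=\theta W'/(1+\theta W)$ solves the nonlinear Volterra equation of \cite{Xu1,Xu2} for the Laplace transform at a single level. Our proof works because its integral over any interval $(0,x)$ diverges as $\theta\to\infty$. For the rough Heston model, the corresponding solutions of the fractional Riccati equation stay below a fixed locally integrable function \cite[Lemma~2.1]{Neuman}, so this divergence is absent.
\end{remark}

\section{Stability and comparison}\label{S.stab}

In this section we prove the first two claims of Theorem~\ref{T.stab}. By Proposition~\ref{P.int}(3), every solution belongs to $\LL$.

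\subsection{A logarithmic transform of the scale function}

Fix $\theta>0$. Since $W$ need not be twice differentiable, we mollify it. Put $W_n:=W*\rho_n\in\cD$ and
\[
V:=\log(1+\theta W),\qquad V_n:=\log(1+\theta W_n),\qquad g_n:=\frac{\theta\rho_n}{1+\theta W_n},
\]
\[
q_n(t):=c\,V_n'(t)^2+\int_0^\infty\big(e^{-\nabla_yV_n(t)}-1+\nabla_yV_n(t)\big)\nu(dy).
\]
The functions $g_n$ and $q_n$ are non-negative. Each $V_n$ is non-decreasing and lies in $\cD$, and $V_n\to V$ locally uniformly.

\begin{proposition}\label{P.log}
We have
\begin{equation}\label{logid}
\cA V_n=g_n-q_n,\qquad W*q_n=W*g_n-V_n,\qquad W*|\cA V_n|\le2\theta W .
\end{equation}
Moreover, $\|g_n*Z-\theta Z\|_T\to0$ for all $Z\in\LL$ and $T>0$.
\end{proposition}

\begin{proof}
Since $\nabla_y(e^{V_n})=e^{V_n}(1-e^{-\nabla_yV_n})$, we have
\begin{align*}
\cA(e^{V_n}-1)&=e^{V_n}\Big(cV_n''+c(V_n')^2+bV_n'+\int_0^\infty\big(yV_n'-1+e^{-\nabla_yV_n}\big)\nu(dy)\Big)\\
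&=e^{V_n}(\cA V_n+q_n).
\end{align*}
By \eqref{inverse}, the left side equals $\theta\cA W_n=\theta\rho_n$. This is the first identity. Convolving it with $W$ and using \eqref{inverse} gives the second. Hence $W*|\cA V_n|\le W*(g_n+q_n)\le2W*g_n\le2\theta W$.

Finally, $\rho_n$ is supported in $(0,1/n)$, so $0\le\theta\rho_n-g_n\le\theta^2W(1/n)\rho_n$. As $W(1/n)\to0$ and $(\rho_n)$ is an approximate identity, the last claim follows.
\end{proof}

\subsection{A one-sided estimate}

The next lemma is the main step of the paper. Its point is that the first term on the right side of \eqref{key} does not depend on $\theta$.

\begin{lemma}\label{L.key}
Let $X^1,X^2$ be solutions with inputs $H^1,H^2$. Put $D:=X^1-X^2$, $G:=H^1-H^2$ and $u(s):=\E[D(s)^+]$. Then for all $\theta,x>0$,
\begin{equation}\label{key}
V*u(x)\le\frac2e\,xW(x)+\liminf_{n\to\infty}W*\E\big[(\cA V_n*G)^+\big](x).
\end{equation}
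\end{lemma}

\begin{proof}
\emph{Step 1. Change of kernel.} We convolve $D=G+M[X^1]-M[X^2]$ with $\cA V_n$. By \eqref{inverse} and the stochastic Fubini theorem, Proposition~\ref{P.int}(2),
\[
\cA V_n*D=\cA V_n*G+M_{V_n}[X^1]-M_{V_n}[X^2].
\]
Define
\begin{align*}
m_1&:=M_{V_n}[X^1\vee X^2]-M_{V_n}[X^2],& Y_1&:=q_n*D^++m_1,\\
m_2&:=M_{V_n}[X^1\vee X^2]-M_{V_n}[X^1],& Y_2&:=q_n*D^-+m_2 .
\end{align*}
Since $\cA V_n=g_n-q_n$, the preceding identity becomes
\begin{equation}\label{split}
g_n*D=\cA V_n*G+Y_1-Y_2,\qquad dt\otimes\PP\text{-a.e.}
\end{equation}

\emph{Step 2. The negative parts of $Y_1$ and $Y_2$.} Fix $t>0$. The variable $m_1(t)$ is a stochastic integral over the predictable strip with sections $S(s):=\big(X^2(s)^+,X^1(s)^+\big]$, which may be empty. The length $w(s)$ of $S(s)$ satisfies $w(s)\le D(s)^+$. Consider the martingale
\[
r\mapsto-\int_0^r\!\!\int_{S(s)}V_n'(t-s)\,B(ds,dz)+\int_0^r\!\!\int_{S(s)}\!\int_0^\infty\big(e^{-\nabla_yV_n(t-s)}-1\big)\widetilde N(ds,dz,dy)
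\]
on $[0,t]$. Its jumps are greater than $-1$, so its Dol\'eans-Dade exponential is a positive local martingale, hence a supermartingale. By the definition of $q_n$, the value of this exponential at $r=t$ is $\exp\{-m_1(t)-q_n*w(t)\}$. Since $q_n\ge0$ and $w\le D^+$, we obtain $\E[e^{-Y_1(t)}]\le1$. By symmetry, $\E[e^{-Y_2(t)}]\le1$. The elementary inequality $y^-\le e^{-y-1}$ now gives
\begin{equation}\label{neg}
\E[Y_1(t)^-]\le1/e,\qquad\E[Y_2(t)^-]\le1/e .
\end{equation}

\emph{Step 3. Conclusion.} We have $(Y_1-Y_2)^+\le Y_1+Y_1^-+Y_2^-$. Also $\E[Y_1(t)]=q_n*u(t)$, because $m_1(t)$ is square integrable and centred. By \eqref{split} and \eqref{neg}, for almost every $t$,
\[
\E\big[(g_n*D(t))^+\big]\le\E\big[(\cA V_n*G(t))^+\big]+q_n*u(t)+\frac2e .
\]
We convolve this with $W\ge0$ and use the second identity in \eqref{logid} to get
\[
W*\E\big[(g_n*D)^+\big](x)+V_n*u(x)\le W*g_n*u(x)+W*\E\big[(\cA V_n*G)^+\big](x)+\frac2e\,xW(x).
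\]
The function $W$ is bounded on $[0,x]$. So by the last claim of Proposition~\ref{P.log}, the first terms on the two sides converge to the same finite limit $\theta W*u(x)$. Since $V_n*u(x)\to V*u(x)$, the inequality \eqref{key} follows.
\end{proof}

\subsection{Proofs for Theorem~\ref{T.stab}(1)--(2)}

\begin{proof}[Proof for Theorem~\ref{T.stab}(1)]
Add \eqref{key} to the same inequality with $X^1$ and $X^2$ exchanged. With the bound in \eqref{logid}, this gives
\[
V*\E|D|(x)\le\frac4e\,xW(x)+2\theta\,W*\E|G|(x).
\]
Take $x=2T$ and put $\delta:=\|G\|_{2T}$. Since $V$ and $W$ are non-decreasing,
\[
\log\big(1+\theta W(T)\big)\,\|D\|_T\le W(2T)\Big(\frac{8T}e+2\theta\delta\Big).
\]
If $\delta=0$, let $\theta\to\infty$. Otherwise choose $\theta=T/\delta$ and note that $8/e+2<5$.
\end{proof}

\begin{proof}[Proof for Theorem~\ref{T.stab}(2)]
Here $G=-W'*\mu$. By \eqref{inverse}, $W'*\cA V_n=(W*\cA V_n)'=V_n'$, so $\cA V_n*G=-V_n'*\mu\le0$. Thus \eqref{key} with $x=2T$ yields
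\[
\log\big(1+\theta W(T)\big)\,\|D^+\|_T\le\frac4e\,TW(2T).
\]
Letting $\theta\to\infty$, we get $\|D^+\|_T=0$ for every $T$.
\end{proof}

\section{Strong solutions}\label{S.strong}

In this section we construct the solution, first for a general input and then for $H_\zeta$.

\begin{proof}[Proof for Theorem~\ref{T.stab}(3)]
Uniqueness is contained in \eqref{stab}. The right side of \eqref{delay} involves only the restriction of $X^{(h)}$ to $(0,x-h]$. So \eqref{delay} defines $X^{(h)}$ successively on $(0,h]$, $(h,2h]$, and so on, and $X^{(h)}\in\LL$ by Proposition~\ref{P.int}(1). By \eqref{Mbound} and \eqref{energy},
\[
\|X^{(h)}\|_T\le\|H\|_T+\big(2TW(T)\|X^{(h)}\|_T\big)^{1/2},
\]
whence $\|X^{(h)}\|_T\le2\|H\|_T+2TW(T)$.

We have $M[X^{(h)}](x)-M[X^{(h)}](x-h)=M_{\nabla_hW}[X^{(h)}](x)$. Therefore $X^{(h)}$ is an exact solution of \eqref{SVEH} with input $H^{(h)}:=H-M_{\nabla_hW}[X^{(h)}]$. Using \eqref{Mbound} and \eqref{energy} again,
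\begin{equation}\label{inputerr}
\|H^{(h)}-H\|_T^2\le4T\big(\|H\|_T+TW(T)\big)\,W(h),
\end{equation}
which tends to $0$ as $h\to0$. By \eqref{stab}, the family $(X^{(h)})$ is Cauchy for each seminorm $\|\cdot\|_T$. Let $X\in\LL$ be its limit. The map $M$ is continuous on $\LL$ by \eqref{Mbound}, so $X=H+M[X]$. The rate follows from \eqref{stab} and from \eqref{inputerr} with $2T$ in place of $T$.
\end{proof}

\begin{proof}[Proof for Theorem~\ref{T.main}(1)--(2)]
By Proposition~\ref{P.H}, we have $H_\zeta\in\LL$. Thus (1) is a case of Theorem~\ref{T.stab}(3). That theorem can also be applied in the augmented filtration generated by the noise. The solution found there is a solution for $(\sG_x)$ as well, so it is the unique solution $X$.

The zero process is the solution with input $0$, and $H_\zeta=W'*\mu_\zeta$ with $\mu_\zeta\ge0$ by Proposition~\ref{P.H}. Hence $X\ge0$ by Theorem~\ref{T.stab}(2). Taking expectations in \eqref{SVEH} gives $\E[X(s)]=\E[H_\zeta(s)]\le\zeta$ for almost every $s$. By \eqref{iso} and \eqref{energy}, the variable $M[X](x)$ is then defined for every $x$, and
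\begin{equation}\label{L2cont}
\E\big|M[X](x)-M[X](x-h)\big|^2\le2\zeta W(h).
\end{equation}
Choose $h_k\downarrow0$ with $W(h_k)\le2^{-k}$ and put
\[
X_\zeta(x):=\limsup_{k\to\infty}\frac1{h_k}\int_{x-h_k}^xX(s)\,ds ,
\]
with the value $0$ where this is infinite. This is a non-negative version of $X$, and it is predictable for the filtration of the noise. The process $H_\zeta$ is continuous on $(0,\infty)$. Together with \eqref{L2cont} and the Borel--Cantelli lemma, this gives $X_\zeta(x)=H_\zeta(x)+M[X](x)$ a.s.\ for every $x>0$.
\end{proof}

\begin{remark}\label{R.law}
The joint law of a noise, an integrand and their stochastic integral is determined by the joint law of the noise and the integrand. By induction in \eqref{delay} and passage to the limit, the joint law of $(N_0,B,N,X_\zeta)$ does not depend on the stochastic basis.
\end{remark}

\begin{proof}[Proof for Corollary~\ref{C.flow}]
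Write $X^i:=X^{b_i}_{\zeta_i}$, let $W_{(i)}$ be the scale function for $b_i$, and put $g:=(b_1-b_2)W_{(2)}'$. Laplace transforms show that $W_{(2)}=W_{(1)}+g*W_{(1)}$. Add to the equation for $X^1$ its convolution with $g$. By Propositions~\ref{P.H} and \ref{P.int}(2),
\[
X^1=W_{(2)}'*\mu_{\zeta_1}-g*X^1+M_{W_{(2)}}[X^1].
\]
Now apply Theorem~\ref{T.stab}(2) for the scale function $W_{(2)}$, with
\[
\mu(ds)=(\mu_{\zeta_2}-\mu_{\zeta_1})(ds)+(b_1-b_2)X^1(s)\,ds\ge0 .
\]
This gives $X^1\le X^2$ almost everywhere. Both processes are continuous in probability on $(0,\infty)$ by \eqref{L2cont}, so the inequality holds a.s.\ at every level.
\end{proof}

\section{Stochastic Volterra equation for $L_\zeta$}\label{S.RK}

In this section $(N_0,B,N)$ is given by \eqref{noise}. Let $(\sF_t)$ be the usual filtration generated by $\xi$, with $(N_0',B',N')$ included in $\sF_0$. For $a>0$, let $\sG_a^0$ be the completed $\sigma$-field generated by $\varrho$, $N_0$, the restriction of $(B,N)$ to $\{s<a\}$, and the variables
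\begin{equation}\label{gen}
\int_0^{\tau(z)}\one_{\{s'<\xi(r)<s\}}dr,\qquad s'<s\le a,\quad z\in[0,\infty].
\end{equation}
Put $\sG_x:=\bigcap_{a>x}\sG_a^0$. We fix $\zeta$ as in Theorem~\ref{T.RK} and write $\tau:=\tau(\zeta)$ and $L:=L_\zeta$. By \eqref{ell}, $L$ is an upper limit of continuous $(\sG_x)$-adapted processes, so it is predictable. By \eqref{meanL}, its mean is bounded by $\E[\zeta\wedge\varrho]<\infty$.

We will use Tanaka's formula \cite[Theorems IV.68--70]{Protter}. Since $\xi$ has no negative jumps, it reads, for $a\ge0$,
\begin{equation}\label{Tanaka}
\begin{split}
(\xi(t)-a)^+&=\int_0^t\one_{\{\xi(r-)>a\}}d\xi(r)+K_a(t),\\
K_a(t)&:=\sum_{r\le t}\one_{\{\xi(r-)\le a\}}(\xi(r)-a)^++\tfrac12\Lambda_a(t).
\end{split}
\end{equation}
Here $\Lambda_a$ is the semimartingale local time. It is continuous and non-decreasing, and $d\Lambda_a$ is carried by $\{r:\xi(r-)=\xi(r)=a\}$. The occupation formula for semimartingales gives $\Lambda_x=2c\,\ell(x,\cdot)$ a.s.\ for almost every $x\in\R$. Choosing such an $x<0$ and shifting the path at $T_x$, we see that $\Lambda_0=2c\,\ell(0,\cdot)$.

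\subsection{Proofs for Theorem~\ref{T.RK} and Theorem~\ref{T.main}(3)}

We need three lemmas, whose proofs are postponed to Section~\ref{S.aux}.

\begin{lemma}\label{L.N0}
The measure $N_0$ is a PRM with intensity $dz\,\bar\nu(y)dy$, and it is independent of $\varrho$.
\end{lemma}

\begin{lemma}\label{L.noise}
For each $x\ge0$, the restrictions of $B$ and $N$ to $\{s>x\}$ are a white noise and a PRM with intensities $2c\,ds\,dz$ and $ds\,dz\,\nu(dy)$. These two restrictions and $\sG_x$ are mutually independent.
\end{lemma}

\begin{lemma}\label{L.transfer}
For $f\in\cD$ and $x>0$, almost surely,
\begin{align*}
M_f[L](x)={}&\int_0^\tau\one_{\{\xi(r-)>0\}}f'(x-\xi(r-))\,d\beta(r)\\
&+\int_0^\tau\!\!\int_0^\infty\one_{\{\xi(r-)>0\}}\nabla_yf(x-\xi(r-))\,\widetilde J(dr,dy).
\end{align*}
\end{lemma}

\begin{proof}[Proof for Theorem~\ref{T.RK}]
Claim (1) follows from Lemmas~\ref{L.N0} and \ref{L.noise} and the definition of $(\sG_x)$.

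For (2), let $f\in\cD$ and $x>0$. We apply It\^o's formula to $f(x-\xi^+)$, using \eqref{Tanaka} with $a=0$. This gives
\begin{align*}
f(x-\xi(t)^+)-f(x)={}&\int_0^t\one_{\{\xi(r)>0\}}\cA f(x-\xi(r))\,dr-cf'(x)\,\ell(0,t)\\
&-\sum_{r\le t:\,\xi(r-)\le0<\xi(r)}\nabla_{\xi(r)}f(x)-\int_0^t\one_{\{\xi(r-)>0\}}f'(x-\xi(r-))\,d\beta(r)\\
&-\int_0^t\!\!\int_0^\infty\one_{\{\xi(r-)>0\}}\nabla_yf(x-\xi(r-))\,\widetilde J(dr,dy).
\end{align*}
Stop at $\tau$ and let $t\to\infty$. The stopped stochastic integrals are bounded in $L^2$ by \eqref{meanL}, and the sum converges absolutely by Lemma~\ref{L.N0}. The left side tends to $0$, because $\xi(\tau)=0$ if $\tau<\infty$ and $\xi(t)\to-\infty$ otherwise. Moreover $\ell(0,\tau)=\zeta\wedge\varrho$, and $r\le\tau$ if and only if $\ell(0,r)\le\zeta$. By Lemma~\ref{L.transfer},
\[
\cA f*L(x)=c(\zeta\wedge\varrho)f'(x)+\int_0^{\zeta\wedge\varrho}\!\!\int_0^\infty\nabla_yf(x)\,N_0(dz,dy)+M_f[L](x).
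\]
Take $f=W*\rho_n$. By \eqref{inverse} and Proposition~\ref{P.int}(2), this says that $\rho_n*L=\rho_n*(H_{\zeta\wedge\varrho}+M[L])$ in $\LL$. Here $H_{\zeta\wedge\varrho}\in\LL$ by Lemma~\ref{L.N0} and Proposition~\ref{P.H}. Letting $n\to\infty$, we get
\[
L=H_{\zeta\wedge\varrho}+M[L]\qquad\text{in }\LL .
\]
Now fix $x>0$ and average this identity over $(x-1/n,x)$. The left side converges a.s.\ to $L(x)$, by the discussion after \eqref{ell}. The process $H_{\zeta\wedge\varrho}$ is continuous at $x$, and $M[L]$ is $L^2$-continuous as in \eqref{L2cont}. So the right side converges in probability to $H_{\zeta\wedge\varrho}(x)+M[L](x)$. This proves (2).

By Theorem~\ref{T.stab}(3), there is a solution with input $H_{\zeta\wedge\varrho}$ in the augmented filtration generated by $\varrho$ and the noise. By uniqueness it equals $L$ in $\LL$. Since $L(x)$ is the a.s.\ limit of the averages over $(x-1/n,x)$, claim (3) follows.
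\end{proof}

\begin{proof}[Proof for Theorem~\ref{T.main}(3)]
The event $\{\tau<\infty\}=\{\varrho>\zeta\}$ belongs to $\sG_0$ and is independent of $N_0$. After conditioning on it, the triple \eqref{noise} is therefore still a noise, and the stochastic integrals are unchanged. On this event $\zeta\wedge\varrho=\zeta$, so $L$ satisfies \eqref{SVE} at every level. It is thus a modification of $X_\zeta$, and Remark~\ref{R.law} completes the proof.
\end{proof}

\subsection{Proofs for auxiliary lemmas}\label{S.aux}

\subsubsection{Splitting the path at a level}

Fix $a>0$ and define
\begin{gather*}
I(t):=\int_0^t\one_{\{\xi(r-)\le a\}}dr,\qquad\gamma(v):=\inf\{t:I(t)>v\},\\
\eta(t):=\int_0^t\one_{\{\xi(r-)\le a\}}d\xi(r),\qquad\hat\xi:=\eta\circ\gamma .
\end{gather*}
We have $I(\infty)=\infty$, since $\xi$ is recurrent or drifts to $-\infty$. Let $(\sF_t^a)$ be the usual augmentation of $(\sF_t\vee\sigma(\hat\xi))$. Let $\sH_a\subset\sF_0^a$ be the completed $\sigma$-field generated by $\hat\xi$, $N_0'$ and the restriction of $(B',N')$ to $\{s<a\}$.

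\begin{proposition}\label{P.above}
The process $\hat\xi$ has the law of $\xi$. For every Borel set $A$ with $\nu(A)<\infty$, the processes
\[
\int_0^t\one_{\{\xi(r-)>a\}}d\beta(r)\qquad\text{and}\qquad\int_0^t\!\!\int_A\one_{\{\xi(r-)>a\}}\widetilde J(dr,dy)
\]
are $(\sF_t^a)$-martingales.
\end{proposition}

\begin{proof}
Let $\varphi=\sum_j\lambda_j\one_{[0,v_j]}$ be a finite sum with real coefficients. Put $p(r):=\varphi(I(r))\one_{\{\xi(r-)\le a\}}$ and
\[
Z(t):=\exp\Big\{i\int_0^tp(r)\,d\xi(r)-\int_0^t\Phi(-ip(r))\,dr\Big\}.
\]
This is the Dol\'eans-Dade exponential of $i\int p\,d\beta+\iint(e^{ipy}-1)\,d\widetilde J$. The second integral in the exponent equals $\int_0^{I(t)}\Phi(-i\varphi(v))dv$, so $Z$ is a bounded $(\sF_t)$-martingale. Since $I(r)\le v$ if and only if $r\le\gamma(v)$,
\[
Z(\infty)=\exp\Big\{i\sum_j\lambda_j\hat\xi(v_j)-\int_0^\infty\Phi(-i\varphi(v))\,dv\Big\}.
\]
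The identity $\E[Z(\infty)]=1$ gives the first claim.

Let $m$ be one of the two processes in the statement. It is a square integrable $(\sF_t)$-martingale. We have $[Z,m]=0$, because $p$ vanishes on $\{\xi(r-)>a\}$. So $Zm$ is a martingale, and for $t'<t$ and $E\in\sF_{t'}$,
\[
\E\big[Z(\infty)\,(m(t)-m(t'))\one_E\big]=\E\big[(Z(t)m(t)-Z(t')m(t'))\one_E\big]=0 .
\]
By the monotone class theorem, $Z(\infty)$ may be replaced here by any bounded $\sigma(\hat\xi)$-measurable variable. This is the second claim.
\end{proof}

\begin{proposition}\label{P.below}
We have $\sG_a^0\subset\sH_a$. Moreover, $\int_0^\tau g(\xi(r-))\,d\beta(r)$ is $\sH_a$-measurable for every bounded Borel function $g$ that vanishes outside $(0,a)$.
\end{proposition}

\begin{proof}
For rational $t$, the integrand defining $\eta$ vanishes Lebesgue-a.e.\ between $t$ and the stopping time $\gamma(I(t))$. Hence a.s.\ $\eta$ is constant on $[t,\gamma(I(t))]$ for all rational $t$, and then for all $t$ by right-continuity. That is, $\eta=\hat\xi\circ I$.

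By \eqref{Tanaka}, $\xi\wedge a=\eta-K_a$, where $K_a$ is non-decreasing and $dK_a$ is carried by $\{r:\xi(r)\wedge a=a\}$. Skorokhod's reflection lemma for c\`adl\`ag paths gives $K_a(t)=\sup_{r\le t}(\eta(r)-a)^+$. Since $I$ is continuous, it follows that
\[
\xi\wedge a=R\circ I,\qquad\text{where}\quad R(v):=\hat\xi(v)-\sup_{v'\le v}\big(\hat\xi(v')-a\big)^+ .
\]
Define $\hat\ell$ and $\hat\Theta$ from $R$ as $\ell$ and $\Theta$ were defined from $\xi$. For $s'<s\le a$, the substitution $v=I(r)$ gives
\[
\int_0^t\one_{\{s'<\xi(r)<s\}}dr=\int_0^{I(t)}\one_{\{s'<R(v)<s\}}dv .
\]
Thus $\ell(s,t)=\hat\ell(s,I(t))$ for all $s\le a$ and $t\le\infty$. In particular, $r\le\tau(z)$ if and only if $\hat\ell(0,I(r))\le z$. So $\varrho$, the set $U\cap\{s<a\}$ and the variables \eqref{gen} are functions of $\hat\xi$.

If $r>0$ and $\xi(r-)<a$, then $I$ is strictly increasing on a left neighbourhood of $r$. Therefore $I$ maps $\{r>0:\xi(r-)<a\}$ bijectively onto $\{v>0:R(v-)<a\}$, with inverse $v\mapsto\gamma(v-)$. For such $r$ and $v=I(r)$ we have
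\[
\Theta(r)=\hat\Theta(v),\qquad\xi(r)-\xi(r-)=\hat\xi(v)-\hat\xi(v-),\qquad\ell(0,r)=\hat\ell(0,v).
\]
It follows that $N_0$ and the restriction of $N$ to $\{s<a\}$ are $\sH_a$-measurable.

It remains to treat the Brownian integrals. The process $\hat\beta(v):=\int_0^{\gamma(v)}\one_{\{\xi(r-)\le a\}}d\beta(r)$ is obtained from $\hat\xi$ by removing the drift and the compensated jumps. So it is adapted to the augmented filtration of $\hat\xi$. Let $k\in L^2((0,\infty)^2)$ vanish outside $\{s<a\}$. The time-change formula for stochastic integrals \cite[Proposition V.1.5]{RY} gives
\begin{align*}
\int_0^\infty k(\Theta(r))\,d\beta(r)&=\int_0^\infty k(\hat\Theta(v))\,d\hat\beta(v),\\
\int_0^\tau g(\xi(r-))\,d\beta(r)&=\int_0^\infty g(R(v-))\one_{\{\hat\ell(0,v)\le\zeta\}}\,d\hat\beta(v).
\end{align*}
The integrands on the right are predictable for the filtration of $\hat\xi$. Hence both integrals are $\sH_a$-measurable, and so is $B(k)$.
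\end{proof}

\subsubsection{Proof for Lemma~\ref{L.N0}}

Index the excursions of $\xi$ away from $0$ by $\ell(0,\cdot)$. By It\^o's theorem \cite[Theorem IV.10]{Bertoin}, they form a Poisson point process stopped at its first point of infinite length, which has index $\varrho$. The restrictions of a Poisson point process to finite and to infinite excursions are independent.

Almost surely no jump starts from $0$, so every jump from $(-\infty,0]$ to $(0,\infty)$ lies inside an excursion. After such a jump the path stays positive until it returns to $0$, which happens in finite time. Thus a finite excursion contains at most one such jump, and the infinite excursion contains none. Consequently the first term of $N_0$ in \eqref{noise} is the restriction to $\{z\le\varrho\}$ of a PRM that is independent of $\varrho$ and has intensity $dz\,\pi(dy)$ for some measure $\pi$.

To find $\pi$, we count the jumps before $\tau(1)$ from $(-\infty,0]$ into a Borel set $A\subset(0,\infty)$. By the compensation formula and \eqref{meanL},
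\[
\E[1\wedge\varrho]\,\pi(A)=\int_{-\infty}^0\E[L_1(s)]\,\nu(A-s)\,ds=\E[1\wedge\varrho]\int_A\bar\nu(y)\,dy .
\]
So $\pi(dy)=\bar\nu(y)dy$. Adding the restriction of $N_0'$ to $\{z>\varrho\}$, we obtain a measure whose conditional law given $\varrho$ is that of a PRM with intensity $dz\,\bar\nu(y)dy$.\qed

\subsubsection{Proof for Lemma~\ref{L.noise}}

Let $k_1$ and $k_2$ be real continuous functions with compact supports in $(x,\infty)\times(0,\infty)$ and $(x,\infty)\times(0,\infty)^2$. Choose $a>x$ so that both vanish on $\{s\le a\}$. Put
\begin{gather*}
\psi(s,z):=-c\,k_1(s,z)^2+\int_0^\infty\big(e^{ik_2(s,z,y)}-1\big)\nu(dy),\\
\mathcal E(t):=\exp\Big\{i\int_0^tk_1(\Theta(r))\,d\beta(r)+i\int_0^t\!\!\int_0^\infty k_2(\Theta(r),y)\,J(dr,dy)-\int_0^t\psi(\Theta(r))\,dr\Big\}.
\end{gather*}
The process $\mathcal E$ is the Dol\'eans-Dade exponential of $i\int k_1(\Theta)\,d\beta+\iint(e^{ik_2(\Theta,y)}-1)\,d\widetilde J$. These integrands vanish on $\{\xi(r-)\le a\}$, so $\mathcal E$ is an $(\sF_t^a)$-local martingale by Proposition~\ref{P.above}. By \eqref{occ}, it is bounded by $\exp\|\psi\|_{L^1}$. Hence $\E[\mathcal E(\infty)\,|\,\sH_a]=1$.

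The restriction of $(B',N')$ to $\{s>a\}$ is independent of $\sigma(\xi)\vee\sH_a$. Therefore
\[
\E\big[e^{iB'(k_1\one_U)+iN'(k_2\one_U)}\,\big|\,\sigma(\xi)\vee\sH_a\big]=\exp\Big\{\iint_U\psi\,ds\,dz\Big\}.
\]
By \eqref{occ}, $\iint_U\psi\,ds\,dz+\int_0^\infty\psi(\Theta(r))dr=\iint\psi\,ds\,dz$. Combining these identities, we get
\[
\E\big[e^{iB(k_1)+iN(k_2)}\,\big|\,\sH_a\big]=\exp\Big\{\iint\psi\,ds\,dz\Big\}\,\E[\mathcal E(\infty)\,|\,\sH_a]=\exp\Big\{\iint\psi\,ds\,dz\Big\}.
\]
The right side is the characteristic functional of a white noise and an independent PRM with the stated intensities. Since $\sG_x\subset\sG_a^0\subset\sH_a$ by Proposition~\ref{P.below}, the lemma follows.\qed

\subsubsection{Proof for Lemma~\ref{L.transfer}}

\emph{The Poisson part.} We claim that for every $g\in L^2((0,\infty)^2,ds\,\nu(dy))$,
\begin{equation}\label{transferN}
\int_0^\tau\!\!\int_0^\infty g(\xi(r-),y)\,\widetilde J(dr,dy)=\int_0^\infty\!\!\int_0^{L(s)}\!\!\int_0^\infty g(s,y)\,\widetilde N(ds,dz,dy).
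\end{equation}
Both sides are linear in $g$ and have second moment $\iint g^2\,\E[L(s)]\,ds\,\nu(dy)$. So we may assume that $g$ is non-negative and bounded, with compact support. The two compensators are then both equal to $\iint g(s,y)L(s)\,ds\,\nu(dy)$.

By \eqref{occ} and the compensation formula, a.s.\ every jump time $r$ satisfies $0<\ell(\xi(r-),r)<\infty$. If $r\le\tau$, we also have $\ell(\xi(r-),r)\le L(\xi(r-))$. Hence
\[
\int_0^\tau\!\!\int_0^\infty g(\xi(r-),y)\,J(dr,dy)\le\int_0^\infty\!\!\int_0^{L(s)}\!\!\int_0^\infty g(s,y)\,N(ds,dz,dy).
\]
By the compensation formulas in $(\sF_t)$ and in $(\sG_x)$, the two sides have the same finite mean. They are therefore equal a.s., which proves \eqref{transferN}.

\emph{The Gaussian part.} Let $g$ be a bounded Borel function that vanishes outside $(0,x]$. Put
\[
S:=\int_0^\tau g(\xi(r-))\,d\beta(r),\qquad S':=\int_0^\infty\!\!\int_0^{L(s)}g(s)\,B(ds,dz).
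\]
Both have second moment $2c\int g(s)^2\,\E[L(s)]\,ds$. We will show that
\begin{equation}\label{cov}
\E\Big[S\iint\phi(s,z)\,B(ds,dz)\Big]=2c\,\E\int_0^\infty\!\!\int_0^{L(s)}g(s)\phi(s,z)\,dz\,ds
\end{equation}
for every square integrable $(\sG_x)$-predictable integrand $\phi$. The choice $\phi(s,z)=g(s)\one_{\{z\le L(s)\}}$ then gives $\E[(S-S')^2]=0$.

By density, it suffices to prove \eqref{cov} for $\phi=Fk$, where $a>0$, the variable $F$ is bounded and $\sG_a^0$-measurable, and $k$ is continuous with compact support in $(a,\infty)\times(0,\infty)$. In this case $\iint\phi\,dB=FB(k)$. Split $S=S_1+S_2$ according to whether $\xi(r-)<a$ or $\xi(r-)>a$. By Proposition~\ref{P.below}, $FS_1$ is $\sH_a$-measurable. By the preceding proof, $B(k)$ is centred and independent of $\sH_a$. So $\E[FS_1B(k)]=0$.

Next, $B'(k\one_U)$ is centred given $\sigma(\xi)\vee\sH_a$, and $F$ is $\sF_0^a$-measurable. By Proposition~\ref{P.above} and the It\^o isometry in $(\sF_t^a)$,
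\[
\E[FS_2B(k)]=\E\Big[FS_2\int_0^\infty k(\Theta(r))\,d\beta(r)\Big]=2c\,\E\Big[F\int_0^\tau g(\xi(r-))\,k(\Theta(r))\,dr\Big].
\]
By \eqref{occ}, this is the right side of \eqref{cov}.

The lemma follows on taking $g(s,y)=\nabla_yf(x-s)$ in the first part and $g(s)=f'(x-s)$ in the second, for $s>0$.\qed

\appendix

\section{Estimates for the scale function}\label{A.scale}

Note that $\int_0^\infty(1\wedge y)\bar\nu(y)dy<\infty$. Equivalently, $\kappa(t):=\int_t^\infty\bar\nu(y)dy$ is locally integrable on $[0,\infty)$.

\begin{proposition}\label{P.H}
For every $x>0$,
\begin{equation}\label{Sonine}
cW'(x)+bW(x)+\int_0^\infty\nabla_yW(x)\,\bar\nu(y)\,dy=1 .
\end{equation}
The process $H_\zeta$ of \eqref{Hzeta} is a.s.\ continuous on $(0,\infty)$ and has mean $\zeta(1-bW)$. It equals $W'*\mu_\zeta$, where $\mu_\zeta$ is the Radon measure
\[
\mu_\zeta(ds):=c\zeta\,\delta_0(ds)+N_0\big((0,\zeta]\times(s,\infty)\big)\,ds .
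\]
\end{proposition}

\begin{proof}
By (F1), $0\le\nabla_yW(x)\le C(1\wedge y)$ for $x$ in a compact subset of $(0,\infty)$. Moreover, $\int_0^\zeta\int_0^\infty(1\wedge y)N_0(dz,dy)$ has finite mean. So $\mu_\zeta$ is a.s.\ a Radon measure, and by dominated convergence both $H_\zeta$ and the left side of \eqref{Sonine} are continuous on $(0,\infty)$. The Laplace transform of the left side of \eqref{Sonine} is
\[
\frac1{\Phi(\lambda)}\Big(c\lambda+b+\int_0^\infty(1-e^{-\lambda y})\bar\nu(y)\,dy\Big)=\frac1\lambda .
\]
This proves \eqref{Sonine} and the formula for the mean. The last claim follows from $\nabla_yW=W'*\one_{(0,y)}$.
\end{proof}

\begin{proposition}
The operator $\cA$ maps $\cD$ into itself, and \eqref{inverse} and \eqref{energy} hold.
\end{proposition}

\begin{proof}
For $f\in\cD$, put
\[
\cK f:=cf'+bf+\int_0^\infty\nabla_yf\;\bar\nu(y)\,dy=cf'+bf+\kappa*f' .
\]
Then $\cK f\in\cD$, and $(\cK f)'=\cK(f')=\cA f$ by Fubini's theorem. So $\cA$ maps $\cD$ into itself and commutes with convolution by locally integrable functions on $[0,\infty)$. Convolving \eqref{Sonine} with $f$ gives $\cK(W*f)(t)=\int_0^tf(s)ds$. Differentiation yields \eqref{inverse}.

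For $f\in\cD$, the identity $2f\nabla_yf-\nabla_y(f^2)=(\nabla_yf)^2$ shows that
\[
\Gamma f=\cA(f^2)-2f\cA f\qquad\text{and}\qquad\cK(f^2)\le2f\,\cK f .
\]
Take $f=\nabla_h(W*\rho_n)$, so that $0\le f\le W$ and $\cA f=\nabla_h\rho_n$. For $T>h+1/n$ we have $\cK f(T)=\int_{T-h}^T\rho_n(t)dt=0$, and thus $\cK(f^2)(T)\le0$. Hence
\begin{align*}
\int_0^T\Gamma f(t)\,dt&=\cK(f^2)(T)-2\int_0^Tf(t)\nabla_h\rho_n(t)\,dt\\
&\le2\int_0^Tf(t)\rho_n(t-h)\,dt\le2W(h+1/n).
\end{align*}
As $n\to\infty$, $W*\rho_n\to W$ everywhere and $(W*\rho_n)'\to W'$ away from $0$. Letting $T\to\infty$ and then using Fatou's lemma, we get the second inequality in \eqref{energy}. The first holds because $\nabla_hW=W$ on $(-\infty,h]$.
\end{proof}

\section{Stochastic Volterra integrals}\label{A.int}

\begin{proposition}\label{P.int}
Let $f$ be a kernel.
\begin{enumerate}
\item[(1)] For $X\in\LL$, the variable $M_f[X](x)$ is well defined, centred and square integrable whenever $\Gamma f*\E[X^+](x)<\infty$, and so for almost every $x$. It defines an element of $\LL$. For $X,X'\in\LL$,
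\begin{gather}
\E\big|M_f[X](x)-M_f[X'](x)\big|^2=\Gamma f*\E\big|X^+-(X')^+\big|(x),\label{iso}\\
\big\|M_f[X]-M_f[X']\big\|_T^2\le T\,\|X-X'\|_T\int_0^T\Gamma f(t)\,dt .\label{Mbound}
\end{gather}
\item[(2)] If $g$ is locally integrable on $[0,\infty)$, then $g*f$ is a kernel, and $g*M_f[X]=M_{g*f}[X]$ in $\LL$ for every $X\in\LL$.
\item[(3)] The definition of $M_f[X]$ extends by localization to predictable $X$ with locally integrable paths. Every solution with an input $H\in\LL$ belongs to $\LL$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first statement and \eqref{iso} are the It\^o isometry. The Cauchy--Schwarz inequality then gives \eqref{Mbound}. The integrand of $M_f[X](x)$ is a measurable function of $x$ with values in the Hilbert space of square integrable predictable integrands. So $M_f[X]$ has a jointly measurable adapted version. The upper limit of its averages over $(x-1/n,x)$ is predictable and agrees with it almost everywhere.

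(2) Young's inequality, for functions with values in $\R\oplus L^2(\nu)$, shows that $g*f$ is a kernel. For almost every $x$,
\[
\int_0^x|g(t)|\,\big(\Gamma f*\E[X^+](x-t)\big)^{1/2}dt<\infty .
\]
For such $x$, the integrand of $M_{g*f}[X](x)$ is the Bochner integral, against $g(t)dt$, of the integrands of $M_f[X](x-t)$. Stochastic integration is a linear isometry, so it commutes with this integral.

(3) Put $\sigma_k:=\inf\{x:\int_0^x|X(s)|ds\ge k\}$ and $X_k:=X\one_{[0,\sigma_k]}$. Then $X_k\in\LL$ and $\sigma_k\uparrow\infty$. We set $M_f[X](x):=M_f[X_k](x)$ on $\{x\le\sigma_k\}$, which is consistent by the local property of stochastic integrals. If $X$ is a solution, then $|X_k|\le|H|+|M[X_k]|$ almost everywhere. By \eqref{Mbound} and \eqref{energy},
\[
\|X_k\|_T\le\|H\|_T+\big(2TW(T)\|X_k\|_T\big)^{1/2}.
\]
Thus $\|X_k\|_T\le2\|H\|_T+2TW(T)$, and monotone convergence gives $X\in\LL$.
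\end{proof}

\end{document}
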